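# Decoupling and de Sitter Vacua near the Zeros of Instanton Prefactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct metastable de Sitter (dS) vacua of approximate no-scale supergravity in which every flux-stabilised modulus stays heavy. The vacua of Marsh, Vercnocke and Wrase, and their large volume extension, require the underlying no-scale vacuum to have an additional massless mode. This requirement disappears when the vacuum lies near a zero of the prefactor of a non-perturbative term. For any number of no-scale fields with a homogeneous Kähler potential, we prove that every no-scale Minkowski vacuum with at least one further chiral field is a limit of metastable dS vacua under arbitrarily small superpotential perturbations. We then include the leading $\alpha'$ correction and show that the Large Volume Scenario has dS vacua with no uplifting sector, for any number of blow-up and complex structure moduli. The volume grows as $e^{2a\tau}$, and only the volume mode and its axion are parametrically lighter than the gravitino. The complex structure sector enters the stability conditions through two real $2\times2$ matrices, with no condition on third derivatives of the flux superpotential.

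## 1 Introduction

The simplest account of cosmic acceleration is a small positive cosmological constant, and obtaining one from string theory is a long-standing problem. In type IIB compactifications one starts from a Minkowski vacuum in which fluxes fix the complex structure moduli and the axio-dilaton [1]. Quantum corrections then fix the Kähler moduli at negative energy, as in KKLT [2] or the Large Volume Scenario (LVS) [3]. Positive energy is usually supplied by a further ingredient, such as anti-branes, T-branes or additional non-perturbative sectors [4]. Recent constructions and control problems are discussed in [5, 6].

A more economical source of energy is the F-terms of the flux-stabilised moduli themselves [7]. The setting is no-scale supergravity [8] with $n$ fields $T^a$ and $m\geq1$ fields $X^i$,
$$
K=K_{\rm ns}(\sigma)+\tilde K(X,\bar X),\qquad W=W_0(X)+\delta W(T,X),\qquad \sigma^a=T^a+\bar T^a, \tag{1.1}
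$$
where $e^{-K_{\rm ns}}$ is homogeneous of degree three and the metric is positive.

Building on [9], Marsh, Vercnocke and Wrase [10] showed for $n=1$ that dS vacua with $F_i\sim\epsilon W$, $\epsilon\ll1$, can be made metastable by a number of tunings independent of $m$. Their unperturbed vacuum must have a massless mode among the $X^i$, which is lifted by a third derivative of $W_0$ of suitable sign. Gallego, Marsh, Vercnocke and Wrase [11] carried the mechanism over to the LVS. The light mode remains, with squared mass of order $\epsilon\,m_{3/2}^2$. Its sensitivity to warping and loop corrections was analysed recently by Hebecker, Lüst, Schachner and Schreyer [12].

The argument for the massless mode assumes that $\delta W_{Ti}$ is as small as $\delta W_T$. Junghans and Zagermann [13] studied more general perturbations. They found a tachyon unless there is such a mode, a sizeable correction to $K$, or a first-order coupling $\delta W_{iab}$. We use this last possibility. It arises naturally because an instanton prefactor can vanish on a divisor in complex structure moduli space [14, 15], and near that divisor its gradient is much larger than its value.

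In this paper we establish two results.

1. With the exact Kähler potential (1.1), every no-scale Minkowski vacuum can be deformed into a metastable dS vacuum by an arbitrarily small $\delta W$. This holds for all $n$, all $m\geq1$ and all geometries. The no-go statement of [10] therefore does not extend beyond its scaling assumption.
2. With the leading $\alpha'$ correction, the same coupling gives dS vacua at exponentially large volume. Any flux vacuum without massless $X^i$ modes can be used, given suitable one- and two-instanton coefficients on one blow-up cycle. For an open set of flux vacua, one exponential per blow-up suffices. These vacua have the field content of [11], but no light complex structure modulus.

Moduli-dependent prefactors have appeared before in numerical dS searches [16] and in the analytic solutions of [9]. The method of [9] tunes the whole holomorphic block of the Hessian to be small, which changes the mass matrix of a generic flux vacuum at order one. Couplings $Xe^{-aT}$ to a Polonyi-type field were studied in [17]. To our knowledge, neither result above has been obtained previously. As in [10, 11], we treat the non-perturbative coefficients as parameters of the effective theory.

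In §2 we review no-scale vacua and reduce the $X^i$ sector to two small matrices. We derive the first result in §3 and the second in §4. Examples follow in §5 and conclusions in §6. Appendix A contains an error estimate.

## 2 Unbroken no-scale vacua

Homogeneity gives $K_a\sigma^a=-3$ and $K^{ab}K_b=-\sigma^a$. In Planck units, the F-term potential of (1.1) is therefore
$$
e^{-K}V=\tilde K^{i\bar\jmath}F_i\bar F_{\bar\jmath}-2\,{\rm Re}\big(\overline W\sigma^aW_a\big)+K^{ab}W_a\overline W_{b},\qquad F_i=D_iW . \tag{2.1}
$$
A no-scale vacuum has $\delta W=0$, $F_i=0$ and $W_0\neq0$. We place it at $X=0$, use Kähler normal coordinates, and Takagi-diagonalise $Z_{ij}=D_iD_jW_0$. Dividing $W$ by a constant only rescales $V$, so we may write
$$
\tilde K=|X|^2+{\cal O}(X^3),\qquad W_0=1+\tfrac12\sum_i z_i(X^i)^2+{\cal O}(X^3),\qquad z_i\geq0 . \tag{2.2}
$$
Then $F_i=z_iX^i+\bar X^i+{\cal O}(X^2)$, and the squared masses are $m_{3/2}^2(1\pm z_i)^2$ [10].

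We call the vacuum *massive* if $z_i\neq1$ for all $i$. This is the generic case, and it is the case excluded in [10, 11]. For a massive vacuum we set
$$
p_i=\frac1{1+z_i},\qquad q_i=\frac1{1-z_i},\qquad\text{so that}\qquad p_i+q_i=2p_iq_i . \tag{2.3}
$$

We will need the response of the $X^i$ to a superpotential term $\zeta B_iX^i$, where $B\neq0$ is a fixed covector and $\zeta\in\mathbb C$. The linearised F-terms are
$$
f_i=z_iX^i+\bar X^i+B_i\zeta , \tag{2.4}
$$
with inverse $X^i=p_i\,{\rm Re}(f_i-B_i\zeta)-iq_i\,{\rm Im}(f_i-B_i\zeta)$.

In matrix expressions we identify a complex number $\zeta$ with the column $({\rm Re}\,\zeta,{\rm Im}\,\zeta)$. Define real symmetric $2\times2$ matrices $L^0$ and $P$, and a vector $u\in\mathbb R^2$, by
$$
\begin{aligned}
\zeta'^TL^0\zeta&=\sum_i\big[p_i\,{\rm Re}(B_i\zeta')\,{\rm Re}(B_i\zeta)+q_i\,{\rm Im}(B_i\zeta')\,{\rm Im}(B_i\zeta)\big],\\
\zeta'^TP\zeta&=\sum_i\big[p_i^2\,{\rm Re}(B_i\zeta')\,{\rm Re}(B_i\zeta)+q_i^2\,{\rm Im}(B_i\zeta')\,{\rm Im}(B_i\zeta)\big],\\
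\zeta'^Tu&=\sum_i\big[p_i\,{\rm Re}(B_i\zeta')\,{\rm Re}f_i+q_i\,{\rm Im}(B_i\zeta')\,{\rm Im}f_i\big].
\end{aligned} \tag{2.5}
$$
The components of $u$ are the inner products of $f\in\mathbb R^{2m}$ with two independent vectors whose Gram matrix is $P>0$. Let $f_\perp$ be the projection of $f$ orthogonal to those vectors. Then
$$
|f|^2=u^TP^{-1}u+|f_\perp|^2,\qquad {\rm Re}(\zeta'B_iX^i)=\zeta'^T(u-L^0\zeta). \tag{2.6}
$$
At fixed $\zeta$, the pair $(u,f_\perp)$ is a coordinate system for the $X^i$. The $2m-2$ components of $f_\perp$ will appear only through their positive norm. This is why the analysis below is independent of $m$.

We also use a standard consequence of the implicit function theorem. A minimum with positive definite Hessian persists under any perturbation that is small in $C^2$, and its position and value change continuously.

## 3 Approximate no-scale vacua without a light modulus

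We perturb a massive vacuum by
$$
\delta W=\epsilon\,{\cal B}(X)\,g(T)+\epsilon^2h(T),\qquad {\cal B}(X)=B_iX^i+{\cal O}(X^2). \tag{3.1}
$$
For $X={\cal O}(\epsilon)$ we have $\delta W_a={\cal O}(\epsilon^2)$, as in [10], but now $\delta W_{ia}={\cal O}(\epsilon)$.

### 3.1 Decoupling of the $X^i$ fields

Put $X=\epsilon\hat X$, and let $f$ be given by (2.4) with $X\to\hat X$ and $\zeta=g(T)$. Then
$$
F_i=\epsilon f_i+{\cal O}(\epsilon^2),\qquad W=1+{\cal O}(\epsilon^2),\qquad W_a=\epsilon^2\big(B_i\hat X^ig_a+h_a\big)+{\cal O}(\epsilon^3).
$$
Write $G=\sigma^ag_a$. Substituting in (2.1), using (2.6) and completing the square gives
$$
\frac{V}{\epsilon^2}=e^{K_{\rm ns}}\Big[(u-PG)^TP^{-1}(u-PG)+|f_\perp|^2+{\cal U}(T,\bar T)\Big]+{\cal O}(\epsilon), \tag{3.2}
$$
where
$$
{\cal U}=-G^TPG+2\,G^TL^0g-2\,{\rm Re}(\sigma^ah_a). \tag{3.3}
$$
The left-hand side of (3.2) is smooth in $(\epsilon,\hat X,T)$, including at $\epsilon=0$, and $(u-PG,f_\perp,T)$ are coordinates. Every non-degenerate positive minimum of $e^{K_{\rm ns}}{\cal U}$ therefore gives a metastable dS vacuum of the full theory for all small $\epsilon$.

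In the unscaled fields, the Hessian tends to that of the no-scale vacuum. Thus $2m$ squared masses tend to $m_{3/2}^2(1\pm z_i)^2$. By (3.2), the other $2n$ are of order $\epsilon^2m_{3/2}^2$.

### 3.2 Stabilisation of the no-scale directions

Assume that $z_iB_i\neq0$ for some $i$. Fix any point $T_*$, and use a real basis in which all $\sigma_*^a>0$. We take $g=g(T^1)$ and $h=\sum_ah^{(a)}(T^a)$. Then ${\cal U}$ is a sum of single-field terms, whatever the form of $K_{\rm ns}$.

Dropping the index, the term for $T^1$ is $\sigma(\Phi-2\,{\rm Re}\,h')$, with
$$
\Phi=-\sigma\,g'^TPg'+2\,g'^TL^0g .
$$
Since ${\rm Re}\,h'$ is harmonic, stability depends on the Laplacian of $\Phi$. Define
$$
c_0=\tfrac12\sum_i(p_i^2+q_i^2)|B_i|^2,\qquad c_1=\sum_i(p_i-q_i)^2|B_i|^2,\qquad c_2=\sum_i(p_i^2-q_i^2)B_i^2 .
$$
From (2.5), $g'^TPg'=c_0|g'|^2+\frac12{\rm Re}(c_2g'^2)$. By (2.3), $2g'^TL^0g$ equals $(2c_0-c_1)\,{\rm Re}(g'\bar g)$ plus a harmonic function. Hence
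$$
\partial\bar\partial\Phi=-c_0\sigma|g''|^2-{\rm Re}(\kappa g''),\qquad \kappa=c_1\bar g'+c_2g' . \tag{3.4}
$$

Our assumption gives $c_1>0$, so $\kappa\neq0$ for at least one of the choices $g'(T_*)=1$ and $g'(T_*)=i$. Make that choice and set $g''(T_*)=-\bar\kappa/(2c_0\sigma_*)$. Then
$$
\ell\equiv\partial\bar\partial\Phi\big|_{T_*}=\frac{|\kappa|^2}{4c_0\sigma_*}>0 . \tag{3.5}
$$
The second-order Taylor polynomial of $\Phi-\ell|T-T_*|^2$ is harmonic, so it can be cancelled by a choice of $h',h'',h'''$ at $T_*$. The $T^1$ term then has a non-degenerate minimum with value zero.

To fix the other moduli, let $t_a=(T^a-T_*^a)/\sigma_*^a$. For every $a$, including $a=1$, add to $h$ a function of $T^a$ with derivative
$$
\frac{\eta_a}{2\sigma_*^a}\big(1-2t_a+2t_a^2\big)+{\cal O}(t_a^3),\qquad \eta_a\in\mathbb R .
$$
Since $\sigma^a=\sigma_*^a(1+2\,{\rm Re}\,t_a)$, the total becomes
$$
{\cal U}=(\sigma_*^1)^3\,\ell\,|t_1|^2+\sum_a\eta_a\big(-1+2|t_a|^2\big)+{\cal O}(t^3). \tag{3.6}
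$$
Choose $\eta_a=\eta>0$ for $a\geq2$ and $\eta_1=-(n-1)\eta-\delta$, with $2(n-1)\eta<(\sigma_*^1)^3\ell$.

At $\delta=0$, ${\cal U}$ has a non-degenerate minimum with value zero, and hence so does $e^{K_{\rm ns}}{\cal U}$. The minimum persists for small $\delta$, and its value is $e^{K_{\rm ns}(\sigma_*)}\delta+{\cal O}(\delta^2)$. A small $\delta>0$ gives a dS vacuum.

We have prescribed at most the first three derivatives of each function at one point. By the Vandermonde determinant, these can be matched by a linear combination of any three exponentials with distinct non-zero exponents.

**Result 1.** *Take a massive no-scale vacuum of (1.1), any point $T_*$, and any ${\cal B}$ with $z_iB_i\neq0$ for some $i$. There are $g$ and $h$ such that (3.1) has a metastable dS vacuum, as close to $T_*$ as desired, for all sufficiently small $\epsilon>0$. The masses of the $X^i$ tend to their unperturbed values in units of $m_{3/2}$. Three exponentials per no-scale field suffice, and their exponents may be arbitrarily large.*

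If the vacuum is not massive, or if all $z_i$ vanish, we first add an arbitrarily small quadratic polynomial in $X$ to $W_0$ so that Result 1 applies. Consequently, **every no-scale vacuum with $m\geq1$ is a limit of metastable dS vacua with $\delta W\to0$.** The hypothesis $m\geq1$ cannot be dropped, since a single no-scale field alone has no dS minimum for any superpotential [18].

## 4 Approximate no-scale vacua at large volume

Result 1 reaches large instanton actions by balancing several exponentials on each cycle. Once the leading $\alpha'$ correction [19] is included, such a racetrack is no longer needed. We consider a Swiss-cheese compactification with $n_s\geq1$ blow-up moduli,
$$
K=-2\ln\Big({\cal V}+\tfrac12\xi\,\Xi(X,\bar X)\Big)+\tilde K,\qquad {\cal V}=\tau_{\rm big}^{3/2}-\sum_{s=1}^{n_s}\tau_s^{3/2}, \tag{4.1}
$$
$$
W=W_0(X)+\big(A+{\cal B}(X)\big)e^{-a_1T_1}+C(X)e^{-2a_1T_1}+\sum_{j=2}^{n_s}A_j(X)e^{-a_jT_j}. \tag{4.2}
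$$
Here $\tau={\rm Re}\,T$, intersection numbers have been absorbed into the $T_s$ and $a_s>0$, and $A_j(0)\neq0$. The smooth function $\Xi$, with $\Xi(0)=1$, carries the dilaton dependence of the correction.

The constant $A$ will be small, so that the flux vacuum lies near a simple zero of the first prefactor. The two-instanton term is then as large as the one-instanton term, which is why we keep it. We write $C=C(0)$ and allow $C=0$. This term enters only through the matrix $L$ defined by
$$
\zeta'^TL\zeta=\zeta'^TL^0\zeta-2\,{\rm Re}(C\zeta\zeta'). \tag{4.3}
$$
Shifting the origin of ${\rm Im}\,T_1$ rotates $L$ and $P$ together, and we use this to set $L_{12}=0$. The other blow-ups enter through the numbers
$$
\gamma_1=1,\qquad \gamma_j=\Big(\frac{2a_1}{a_j}\Big)^{3/2},\qquad \beta=\frac38\sum_{j\geq2}\gamma_j . \tag{4.4}
$$
We study large $\xi\propto g_s^{-3/2}$, holding fixed the exponents and the functions of $X$ in (4.1) and (4.2).

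### 4.1 The scalar potential

Let $y$ and $\rho$ be positive constants, to be fixed in §4.2. For large $x$, define
$$
\epsilon=e^{-x},\qquad \tau_1^*=\frac{x}{a_1},\qquad {\cal V}_*=\frac{3\sqrt{\tau_1^*}}{4a_1\rho\,\epsilon^2},\qquad A=\epsilon\,\alpha,\qquad \alpha=\alpha_1-i\alpha_2 . \tag{4.5}
$$
For $j\geq2$, let $\tau_j^*$ solve $a_j|A_j(0)|e^{-a_j\tau}=3\sqrt\tau/(4{\cal V}_*)$. Then $a_j\tau_j^*=2x+{\cal O}(1)$, so $(\tau_s^*/\tau_1^*)^{3/2}=\gamma_s+{\cal O}(1/x)$. We relate $x$ to $\xi$ by
$$
\frac\xi2=\sum_s(\tau_s^*)^{3/2}-2(y+\beta)\frac{\sqrt{\tau_1^*}}{a_1}. \tag{4.6}
$$
The right-hand side is continuous and diverges with $x$, so every large $\xi$ is obtained.

Now put $X=\epsilon\hat X$, $e^{-a_1T_1}=\epsilon\zeta$ and $\chi=\alpha+B_i\hat X^i+2C\zeta$. We introduce real coordinates $r,\theta,\omega$ and complex coordinates $\Delta_s$ through
$$
\begin{gathered}
\zeta=e^{r+i\theta},\qquad {\cal V}={\cal V}_*e^{-\omega},\qquad \zeta\chi=-\rho\,e^{\omega}\Big(1+\frac{\Delta_1}{\sqrt x}\Big),\\
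a_jA_j(0)\,e^{-a_jT_j}=-\frac{3\sqrt{\tau_j^*}}{4{\cal V}}\Big(1+\frac{\Delta_j}{\sqrt x}\Big).
\end{gathered} \tag{4.7}
$$
Together with $f_\perp$, these parametrise all fields except ${\rm Im}\,T_{\rm big}$, on which $V$ does not depend. All error terms below hold in $C^2$ on a fixed compact neighbourhood of the origin in these coordinates.

With $w_s=-\partial W/\partial T_s$, the potential has the usual LVS form plus the F-terms of the $X^i$ (see appendix A):
$$
\begin{aligned}
{\cal V}^2V&=\epsilon^2|f|^2+\sum_s\Big[4\tau_s\,{\rm Re}\,w_s+\frac83{\cal V}\sqrt{\tau_s}\,|w_s|^2\Big]+\frac{3\xi}{4{\cal V}}+{\cal O}(x\epsilon^3)\\
&=\epsilon^2|f|^2+\frac83{\cal V}\sum_s\sqrt{\tau_s}\,\Big|w_s+\frac{3\sqrt{\tau_s}}{4{\cal V}}\Big|^2+\frac{3}{2{\cal V}}\Big(\frac\xi2-\sum_s\tau_s^{3/2}\Big)+{\cal O}(x\epsilon^3).
\end{aligned} \tag{4.8}
$$
We evaluate the three terms of the second line in turn.

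The first is given by (2.6). Equations (2.6) and (4.3) imply ${\rm Re}(\zeta'\chi)={\rm Re}(\zeta'\alpha)+\zeta'^T(u-L\zeta)$. Up to ${\cal O}(x^{-1/2})$, we therefore have
$$
u_1=\big(L_{11}e^r-\rho e^{\omega-r}\big)\cos\theta-\alpha_1,\qquad u_2=\big(L_{22}e^r-\rho e^{\omega-r}\big)\sin\theta-\alpha_2 . \tag{4.9}
$$

For the second term, note that $w_1=a_1\epsilon^2\zeta\chi+{\cal O}(\epsilon^3)$ and $\tau_s/\tau_s^*=1+{\cal O}(1/x)$. Thus, for every $s$,
$$
w_s+\frac{3\sqrt{\tau_s}}{4{\cal V}}=-\frac{3\sqrt{\tau_s^*}}{4{\cal V}\sqrt x}\Big(\Delta_s+{\cal O}(x^{-1/2})\Big).
$$

For the third term, $a_1(\tau_1-\tau_1^*)=-r$ and $a_j(\tau_j-\tau_j^*)=-\omega+{\cal O}(x^{-1/2})$. With (4.4) and (4.6), this gives
$$
\frac\xi2-\sum_s\tau_s^{3/2}=-\frac{2\sqrt{\tau_1^*}}{a_1}\Big(y+\beta-\frac34r-\beta\omega+{\cal O}(x^{-1/2})\Big).
$$

Collecting the terms and using $3/(2{\cal V})=2a_1\rho\,\epsilon^2e^\omega/\sqrt{\tau_1^*}$, we obtain
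$$
\frac{{\cal V}_*^2V}{\epsilon^2}=e^{2\omega}\,{\cal U}_\infty+{\cal O}(x^{-1/2}), \tag{4.10}
$$
where
$$
{\cal U}_\infty=u^TP^{-1}u-4\rho e^\omega\Big(y+\beta-\frac34r-\beta\omega\Big)+|f_\perp|^2+2\rho e^\omega\sum_s\gamma_s|\Delta_s|^2 . \tag{4.11}
$$
This function is independent of $x$. The coordinates $f_\perp$ and $\Delta_s$ are stabilised at zero. Only the three real variables $(r,\theta,\omega)$ remain, for all $m$ and $n_s$.

### 4.2 Critical point equations

We first look for a Minkowski solution at the origin. Choose $\alpha$ so that $P^{-1}u=(-2y,0)^T$ there. Then $\partial_\theta{\cal U}_\infty=0$ and $\partial_\omega{\cal U}_\infty=4y\rho-4y\rho=0$. The remaining conditions are
$$
\partial_r{\cal U}_\infty=-4y(L_{11}+\rho)+3\rho=0,\qquad {\cal U}_\infty=4y^2P_{11}-4\rho(y+\beta)=0 .
$$
They are equivalent to
$$
\frac{y\,(\frac34-y)}{y+\beta}=\frac{L_{11}}{P_{11}},\qquad \rho=\frac{y^2P_{11}}{y+\beta}. \tag{4.12}
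$$
These equations fix $y$ and $\rho$. From (4.9), the required value of $\alpha$ is
$$
\alpha_1=\frac{y\,(\frac34+2\beta)}{y+\beta}\,P_{11},\qquad \alpha_2=2yP_{12}. \tag{4.13}
$$
No eigenvalue of $Z\bar Z$ has been fixed, in contrast to [10, 11]. The F-terms are sourced by the instanton and satisfy $|f|^2=4y^2P_{11}$. They are automatically of the size $\epsilon\sim{\cal V}^{-1/2}$ needed to compete with the LVS potential, up to logarithms.

### 4.3 The mass matrix

The first-order variations of $u$ are
$$
v\equiv\delta u_1=\frac\rho y\Big(\frac34r-y\omega\Big),\qquad \delta u_2=(L_{22}-\rho)\,\theta .
$$
The second-order variation of $u_1$ is $\frac12[L_{11}r^2-\rho(\omega-r)^2-(L_{11}-\rho)\theta^2]$, and it enters ${\cal U}_\infty$ multiplied by $-4y$. That of $u_2$ does not contribute. Using (4.12), the quadratic part of ${\cal U}_\infty$ in $(r,\theta,\omega)$ is
$$
Q=\rho\,R(r,\omega)+\frac{P_{11}}{\det P}\Big((L_{22}-\rho)\theta-\frac{P_{12}}{P_{11}}v\Big)^2-\rho\Big(4y-\frac32\Big)\theta^2, \tag{4.14}
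$$
with
$$
R=\frac{(\frac34r-y\omega)^2}{y+\beta}+\Big(4y-\frac32\Big)r^2+(3-4y)\,r\omega+2\beta\omega^2 .
$$

The form $R$ has determinant ${\cal D}/(y+\beta)$. On the vector $(r,\omega)=(y,\frac34)$, which spans the line $v=0$, it takes the value ${\cal E}$. Here
$$
\begin{aligned}
{\cal D}&=\tfrac32y^2+\beta\big(4y^2+3y-\tfrac98\big)+\beta^2(8y-3),\\
{\cal E}&=4y^3-\tfrac92y^2+\tfrac94y+\tfrac98\beta>0 .
\end{aligned} \tag{4.15}
$$
So $R$ is positive definite when ${\cal D}>0$. The minimum of $\rho R$ at fixed $v$ is then $v^2{\cal D}/({\cal E}P_{11})$. Minimising (4.14) over $v$ as well leaves a multiple of $\theta^2$, and we find that $Q$ is positive definite if
$$
{\cal D}>0,\qquad (L_{22}-\rho)^2>\frac{\rho}{P_{11}}\Big(4y-\frac32\Big)\Big(\det P+\frac{\cal E}{\cal D}P_{12}^2\Big). \tag{4.16}
$$

Under these conditions $e^{2\omega}{\cal U}_\infty$ has a non-degenerate minimum with value zero. There $\partial{\cal U}_\infty/\partial\alpha_1=4y>0$, so a small increase of $\alpha_1$ makes the value positive. By (4.10), the full potential has a nearby positive minimum for all large $x$. This remains true on a neighbourhood of the chosen parameters that is independent of $x$.

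We can also read off the physical masses. In the coordinates (4.7), the Hessian is $\epsilon^2m_{3/2}^2$ times a matrix with a positive definite limit. On the subspace $d\omega=d\,{\rm Im}\,T_{\rm big}=0$, the field space metric is ${\cal O}(\epsilon^2)$, because $dX=\epsilon\,d\hat X$ and $K_{s\bar s}\sim1/({\cal V}\sqrt{\tau_s})$. Along $\omega$ the metric is of order one. By the min-max principle, all but two of the squared masses exceed a fixed positive multiple of $m_{3/2}^2$. The exceptions are the flat axion and the volume mode, whose squared mass is of order $\epsilon^2m_{3/2}^2$.

**Result 2.** *Take a massive no-scale vacuum and any $B\neq0$. Suppose that (4.12) has a solution $y>0$ satisfying (4.16). Then there is a non-empty open set of $\alpha$ such that, for all sufficiently large $\xi$, the theory (4.1), (4.2) with $A=\epsilon\alpha$ has a dS vacuum with*
$$
{\cal V}\sim\sqrt{\tau_1}\,e^{2a_1\tau_1},\qquad |F_i|\sim\epsilon|W|,\qquad V\sim m^2_{\cal V}\sim\epsilon^2m_{3/2}^2 . \tag{4.17}
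$$
*The Hessian is positive definite apart from the usual flat axion of the large cycle. The remaining $2m+2n_s$ scalars, other than the volume mode, have masses at least of order $m_{3/2}$.*

The hypotheses can be met for every flux spectrum. At $y=\frac38$ we have ${\cal D}=\frac{27}{128}+\frac9{16}\beta>0$. For $y$ slightly below $\frac38$, ${\cal D}$ is still positive and the right-hand side of the second inequality in (4.16) is negative. Both conditions then hold, whatever $P$ and $L_{22}$ may be. Moreover,
$$
L_{11}=L^0_{11}-2\,{\rm Re}\,C,\qquad L_{12}=L^0_{12}+2\,{\rm Im}\,C,
$$
so one choice of $C$ gives $L_{12}=0$ and solves (4.12) for this $y$.

Therefore **every massive no-scale vacuum, with any $B\neq0$ and any number of blow-ups, gives large volume dS vacua for an open set of the two coefficients $(\alpha,C)$.** Third derivatives of $W_0$ and the curvature of $\tilde K$ occur only in the error terms. In particular, symmetric moduli spaces, which violate the minimal tuning condition of [10], need no separate treatment.

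## 5 Examples in supergravity and string theory

In §5.1 and §5.2 the prefactor depends on a single eigenmode, ${\cal B}=iX^1$. We write $z,p,q$ for $z_1,p_1,q_1$, so that $L^0={\rm diag}(q,p)$ and $P={\rm diag}(q^2,p^2)$. Any number of other massive fields may be present. Since the minima are non-degenerate, the conclusions extend to an open set of $(Z,B)$.

### 5.1 One non-perturbative effect and an exact no-scale Kähler potential

Take $K_{\rm ns}=-3\ln(T+\bar T)$ and
$$
\delta W=\big(\epsilon^2\alpha+i\epsilon X^1\big)e^{z-aT},\qquad\alpha\in\mathbb R . \tag{5.1}
$$
With $e^{z-aT}=e^{r+i\theta}$, so that $a\tau=z-r$, equation (3.3) becomes
$$
\frac{e^{-2r}\,{\cal U}}{4a\tau}=\alpha e^{-r}\cos\theta-(a\tau q^2+q)\cos^2\theta-(a\tau p^2+p)\sin^2\theta .
$$
For $\alpha=q^2$, the identity $zq^2+q=q^2$ removes the constant and linear terms. What remains is
$$
\tfrac12q^2r^2+\big[\tfrac12q^2-(2z+1)p^2\big]\theta^2+\ldots
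$$
This is a non-degenerate Minkowski minimum precisely when
$$
4z^3-7z^2-2z+1<0 , \tag{5.2}
$$
which includes $0.28\leq z\leq1.94$, $z\neq1$. A small increase of $\alpha$ gives a dS vacuum at $a\tau\approx z$.

A single exponential thus suffices to avoid the massless mode. It also allows solutions outside the window $1<a\tau<\sqrt2$ found in [10].

### 5.2 One non-perturbative effect at large volume

Now take (4.1) and (4.2) with $n_s=1$ and $C=0$, which are the ingredients of the original LVS. Then $\beta=0$, and (4.12) and (4.13) give
$$
y=z-\tfrac14,\qquad \rho=yq^2,\qquad \alpha=\tfrac34q^2 .
$$
For $z>\frac14$ we have ${\cal D}>0$, and (4.16) reduces to
$$
(11z-5)^2>2(4z-1)(8z-5)(z-1)^2 . \tag{5.3}
$$
For $\frac14<z<\frac58$ the right-hand side is negative. For $\frac58\leq z\leq2$, the inequality follows from $(z-1)^2\leq1$ and $57z^2-54z+15>0$. Result 2 therefore applies for all $\frac14<z\leq2$ with $z\neq1$.

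The error in (4.10) decays slowly, but in this example the expansion in $1/x$ can be avoided. We use the first line of (4.8), whose relative error is ${\cal O}(xe^{-x})$. At a minimum with zero energy the prefactor ${\cal V}^{-2}$ is irrelevant, so we minimise ${\cal V}^2V/\epsilon^2$ over ${\cal V}$ and $f_\perp$. Writing now $\chi=-\rho e^{\omega-r-i\psi}$, we get
$$
\frac{u_1^2}{q^2}+\frac{u_2^2}{p^2}-4\rho e^\omega\Big[(x-r)\cos(\theta-\psi)-\mu\,(1-r/x)^{1/4}\Big], \tag{5.4}
$$
where $\mu=a_1^{3/4}x^{1/4}\sqrt{\xi/2}$ and
$$
u_1=qe^r\cos\theta-\rho e^{\omega-r}\cos\psi-\alpha,\qquad u_2=pe^r\sin\theta-\rho e^{\omega-r}\sin\psi .
$$

Let $\frac12\leq z\leq\frac32$ with $z\neq1$, and let $x>z$ be arbitrary. In place of (4.6), choose $\xi$ so that
$$
y\equiv x-\mu=\frac{x(4z-1)}{4x-1}.
$$
Then $0<y<z$, and $k\equiv1-\mu/(4x)=y+1-z$ exceeds $\frac34$. For $\rho=yq^2$ and $\alpha=kq^2$, the function (5.4) and its gradient vanish at the origin. Its quadratic part is the sum of
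$$
\rho\Big[\frac{(kr-y\omega)^2}{y}+\Big(4y-2k-\frac{3\mu}{8x^2}\Big)r^2+4(k-y)\,r\omega\Big]
$$
and
$$
\Big(\theta-\frac\rho p\psi\Big)^2+2\rho\big[k\theta^2-2y\theta\psi+\mu(\theta-\psi)^2\big].
$$

The first bracket has a positive $\omega^2$ coefficient and determinant $y\big(2k-3\mu/(8x^2)\big)>0$. The second form is positive definite, even without its $\mu$ term, if $kq^2>2p(1+yp)$. This follows from $3(1+z)^2>8(2z+1)(1-z)^2$, which holds in the stated range.

After a small increase of $\alpha$, the leading LVS potential therefore has dS minima for every $x>z$. The family interpolates between the solution of §5.1, at $x=z$ and $\xi=0$, and Result 2.

### 5.3 The STU-model with quantised fluxes

Result 1 leaves $W_0$ unchanged, so flux quantisation and the tadpole condition can be imposed beforehand. In the conventions of [10], take
$$
\tilde K=-\ln(S+\bar S)-3\ln(U+\bar U),\qquad W_0=10+6U^2+S(6U+2U^3). \tag{5.5}
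$$
The fluxes $(a_0,a_2,b_1,b_3)=(10,2,2,2)$ obey the O3-plane tadpole condition $\frac12(a_0b_3+3a_2b_1)=16$.

The F-terms vanish at $S=U=5^{1/4}$, where $W_0=20+12\sqrt5$. In an orthonormal frame,
$$
\frac{Z}{W_0}=(\sqrt5-2)\begin{pmatrix}0&\sqrt3\\ \sqrt3&2\end{pmatrix},
$$
so $z_1=3(\sqrt5-2)$ and $z_2=\sqrt5-2$. The vacuum is massive and $Z$ is invertible. Result 1 then applies to any $B\neq0$, for example to a prefactor that depends only on $S$.

These integer fluxes thus support dS vacua with arbitrarily small $|F_i/W|$, whereas the quantised example of [10] has $|F_i/W|\approx0.72$. As in that example, the string coupling is not small, and the model serves only as a supergravity illustration.

## 6 Conclusions

Approximate no-scale dS vacua do not require an additional massless mode. Near a zero of its prefactor, an instanton sources F-terms for the heavy moduli. The heavy sector then acts on the Kähler moduli only through the $2\times2$ matrices $L$ and $P$. With an exact no-scale Kähler potential, this allows every no-scale vacuum with $m\geq1$ to be deformed into a metastable dS vacuum. With the leading $\alpha'$ correction, it gives dS vacua at ${\cal V}\sim\sqrt{\tau_1}\,e^{2a_1\tau_1}$ under the explicit conditions (4.12) and (4.16).

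The large volume vacua survive any correction that is small in $C^2$ relative to (4.10). This covers terms suppressed by an additional power of the volume, provided that their coefficients and first two derivatives grow at most as a power of $\ln{\cal V}$.

These are statements about four-dimensional supergravity, and they have two limitations. First, the construction still needs a tuning. The flux vacuum must lie at a distance of order $e^{-a_1\tau_1}$ from the zero locus of the prefactor, with the complex number $A$ in the window of Result 2. We make no claim that such vacua are more numerous than those of [11]. Second, in a given compactification $\xi$, $Z$, $A$, $B$ and $C$ are fixed by discrete data, and we have not exhibited an orientifold that realises the required values. Doing so requires a prefactor with a computable zero locus, and a flux vacuum close to it. The formulae of §4 then give a direct test of each candidate.

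## A The large volume expansion

We derive (4.8) together with its error term. In this appendix $K_a$, $K_{ab}$ and $K^{ab}$ refer to $K_{\rm ns}=-2\ln{\cal V}$. Homogeneity gives $K^{ab}=-2{\cal V}\,[(\partial_\tau^2{\cal V})^{-1}]^{ab}+4\tau_a\tau_b$. For the blow-up moduli this is
$$
K^{st}=\tfrac83{\cal V}\sqrt{\tau_s}\,\delta^{st}+4\tau_s\tau_t . \tag{A.1}
$$

The $\alpha'$ correction to the Kähler potential is $J=-2\ln\big(1+\frac12\xi\,\Xi\,e^{K_{\rm ns}/2}\big)$. Let primes denote derivatives with respect to $K_{\rm ns}$. The corrected gradient along $T^a$ is $(1+J')K_a$, and the corrected metric has the components
$$
(1+J')K_{ab}+J''K_aK_b,\qquad K_a\,\partial_{\bar\jmath}J',\qquad \tilde K_{i\bar\jmath}+\partial_i\partial_{\bar\jmath}J .
$$
On the Kähler directions annihilated by $K_a$, the metric is simply rescaled. On the other $m+1$ directions, with $\sigma^a/\sqrt3$ as a basis vector, it depends only on $X$ and $\xi/{\cal V}$. Therefore ${\cal V}^2V$ is a fixed smooth function of
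$$
X,\qquad W_i,\qquad W-1,\qquad \sigma^aW_a,\qquad K^{ab}W_a\overline W_b,\qquad \xi/{\cal V} \tag{A.2}
$$
near the origin.

At $\xi/{\cal V}=0$ this function is given by (2.1). When all the other arguments vanish, it equals
$$
\frac{3(1+J')^2}{1+J'+3J''}-3+{\cal O}\Big(\frac{\xi^2}{{\cal V}^2}\Big)=\frac{3\xi}{4{\cal V}}+{\cal O}\Big(\frac{\xi^2}{{\cal V}^2}\Big), \tag{A.3}
$$
where we used $J'\simeq-\xi/(2{\cal V})$ and $J''\simeq-\xi/(4{\cal V})$.

In the coordinates (4.7), the first two quantities in (A.2) are ${\cal O}(\epsilon)$, the third is ${\cal O}(\epsilon^2)$, and the last three are ${\cal O}(x\epsilon^2)$. The same bounds hold for their first and second derivatives. In addition, $F_i=\epsilon f_i+{\cal O}(\epsilon^2)$ at $\xi=0$, and $w_s={\cal O}(\epsilon^2)$. Taylor's theorem, together with (2.1), (A.1) and (A.3), gives (4.8) with a remainder that is ${\cal O}(x\epsilon^3)$ in $C^2$.
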